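\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\an}{\II\text{-}\mathrm{an}}
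\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Rigid principal series and the identity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the irreducibility criterion of Lahiri and Sorensen for the rigid analytic vectors in $p$-adic principal series representations. The only analytic tools are Taylor's formula and the identity theorem for power series. The argument uses neither $p$-valuations nor slope decompositions, and it applies to every split reductive group and every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

In this article we revisit the question of when the rigid analytic pieces of a $p$-adic principal series representation are irreducible. Let $\bG$ be a split connected reductive group over a finite extension $L/\Q_p$, let $\bP$ be a Borel subgroup containing a split maximal torus $\bT$, and let $W$ be the Weyl group. We write $G$, $P$, $T$ for the groups of $L$-points. Fix a finite extension $K/\Q_p$ and a continuous character $\chi:T\to K^\times$, inflated to $P$.

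Let $I\subset G$ be the pro-$p$ Iwahori subgroup attached to the roots which do not occur in $\bP$. As a representation of $I$, the continuous principal series $\Ind_P^G(\chi)$ is the direct sum over $w\in W$ of the continuous inductions
$$
\Ind_{I\cap wPw^{-1}}^I(w\chi)=\{f\in \CC(I,K): f(bg)=\chi(w^{-1}bw)f(g)\ \ \forall b\in I\cap wPw^{-1}\},
$$
on which $I$ acts by right translations. The group $I$ is the group of $\Q_p$-points of a rigid analytic group $\II$ whose underlying space is a closed ball. We are interested in the $\II$-analytic vectors of each summand, in the sense of Emerton \cite[Df.~3.3.1]{Eme17}.

For locally analytic principal series, Orlik and Strauch \cite{OS10} deduced irreducibility from the simplicity of a Verma module. In the rigid setting Clozel \cite[Thm.~3.7]{Clo18} treated $\GL_2(\Q_p)$, and Ray \cite[Thm.~3.9]{Ray20} treated $\GL_n(\Q_p)$ with $w=1$. The general criterion is due to Lahiri and Sorensen \cite[Thm.~1.1]{LS24}. They assume that $\bG^{\mathrm{der}}$ is simply connected, that $K\supset L$, and that $p-1>eh$, where $e$ is the ramification index of $L$ and $h$ is the Coxeter number. We prove their theorem in the following form, without these three assumptions.

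\begin{thm}\label{main}
Suppose the restriction of $\chi$ to $T^1=I\cap T$ is rigid analytic, and let $\VV_{d\chi}$ be the Verma module of highest weight $d\chi$ (see Section \ref{verma}). The following are equivalent.
\begin{itemize}
\item[(a)] $\VV_{d\chi}$ is simple.
\item[(b)] $\Ind_{I\cap wPw^{-1}}^I(w\chi)_{\an}$ is topologically irreducible for some $w\in W$.
\item[(c)] $\Ind_{I\cap wPw^{-1}}^I(w\chi)_{\an}$ is topologically irreducible for all $w\in W$.
\end{itemize}
Whether or not these conditions hold, the representations attached to distinct $w$ are non-isomorphic.
\end{thm}

Under the assumptions of \cite{LS24} our group $\II$ is the one defined there (Remark \ref{compare}), so Theorem \ref{main} contains \cite[Thm.~1.1]{LS24}.

The proof rests on one observation. The space of $\II$-analytic vectors is a Tate algebra. Up to a scalar, a suitable cocharacter acts on it by $f\mapsto\sum_n s^nf_n$, where the $f_n$ are the homogeneous components of $f$. The group only provides the values $s\in1+p\Z_p$, but the series converges for all $s\in\Z_p$. By the identity theorem, a closed invariant subspace which contains $f$ must contain every $f_n$. Our argument departs from \cite{LS24} at the following points.
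\begin{itemize}
\item The observation above replaces the slope decompositions, the Hida-type projectors and the limit over slopes in \cite[Sect.~6]{LS24}.
\item We match all closed subrepresentations with Lie algebra submodules of a polynomial ring. Both directions of the criterion then come from a single dimension count.
\item In \cite[Sects.~3--5]{LS24} the group $\II$ and its Iwahori factorizations are obtained from Lazard's theory of $p$-valued groups and from Bruhat--Tits theory. We get them from the openness of the big cell. This is why no bound on $p$ appears.
\item We tell the summands apart by the eigenvalues of one element of $T^1$. In \cite[Sect.~8]{LS24} this is deduced from a vanishing theorem for intertwining operators, which uses Frobenius reciprocity and the absence of a $p$-adic Haar measure.
\end{itemize}

Several ingredients come from earlier work. Mapping a Verma module to the polynomial functions and comparing dimensions is the method of \cite{Clo18}, \cite{Ray20} and \cite{LS24}, and the use of a single cocharacter adapted to $w$ is taken from \cite{LS24}. Correspondences between closed submodules and submodules of weight vectors go back to F\'eaux de Lacroix \cite[Satz~1.3.19, Kor.~1.3.22]{Fea99}. For completed Verma modules they were established by Schmidt \cite{Sch13} and Stanciu \cite[Sect.~3.3]{Sta21}. Proposition \ref{lattice} is a statement of this type, and its proof adapts the classical argument that a $\mathbb{G}_m$-stable subspace is graded. Lemma \ref{cell} is the familiar big cell proof of the Iwahori factorization, carried out over a ring of power series. None of the results of these papers is used below.

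\section{Notation}

Let $p$ be any prime. We write $\OO$ for the valuation ring of $L$ and $\varpi$ for a uniformizer, and we put $\ell=[L:\Q_p]$. A $\Z_p$-basis $(b_1,\ldots,b_\ell)$ of $\OO$ is fixed, and we use it to identify $\OO$ with $\Z_p^\ell$.

We keep the letters $\bG$ and $\bT$ for split models over $\OO$. Let $\Phi$ be the set of roots, with root homomorphisms $u_\beta:\mathbb{G}_a\to\bG$ over $\OO$ and root groups $U_\beta=u_\beta(L)$. As in \cite{LS24}, the roots occurring in $\bP$ form the set $\Phi^-$ of \emph{negative} roots, and $\Phi^+=-\Phi^-$. We fix a basis $\mu_1,\ldots,\mu_r$ of $X_*(\bT)$.

For a positive system $\Psi\subset\Phi$ let $\bU_\Psi$ be the corresponding unipotent subgroup. We need two standard facts; see \cite[Thm.~5.1.13]{Con14} or \cite[II.1.7, II.1.9]{Jan03}.
\begin{itemize}
\item[(G1)] For any ordering of $\Psi$, the product of the $u_\beta$ is an isomorphism of $\OO$-schemes $\prod_{\beta\in\Psi}\mathbb{G}_a\to\bU_\Psi$.
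\item[(G2)] Multiplication $\bU_{-\Psi}\times\bT\times\bU_\Psi\to\bG$ is an open immersion. We call its image $\Omega_\Psi$.
\end{itemize}

The pro-$p$ Iwahori subgroup $I$ is the preimage of $\bU_{\Phi^+}(\OO/\varpi)$ in $\bG(\OO)$. We regard $G$ and its subgroups as Lie groups over $\Q_p$, and set
$$
\g=\Lie(I)\otimes_{\Q_p}K,\qquad \ft=\Lie(T^1)\otimes_{\Q_p}K,\qquad \g_\beta=\Lie(U_\beta)\otimes_{\Q_p}K.
$$
Thus $\g=\ft\oplus\bigoplus_{\beta\in\Phi}\g_\beta$, and each $\g_\beta$ has dimension $\ell$.

\section{Rigid functions on pro-$p$ Iwahori}

Let $E$ be a $K$-Banach space. We call a map $F:\Z_p^m\to E$ \emph{rigid} if $F(x)=\sum_{k\in\N_0^m}x^ke_k$ for vectors $e_k\in E$ tending to $0$. Its \emph{Gauss norm} is $\max_k\|e_k\|$. Here is the identity theorem in the form we need. The case $E'=0$ shows that $F$ determines its coefficients.

\begin{lem}\label{identity}
Suppose the rigid map $F$ sends a nonempty open subset of $\Z_p^m$ into a closed subspace $E'\subset E$. Then all $e_k$ lie in $E'$. In particular $F(\Z_p^m)\subset E'$.
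\end{lem}

\begin{proof}
Passing to $E/E'$, we may assume $F$ vanishes near a point $a$. Expand $F(a+x)=\sum_kx^ke_k'$. Each $k!\,e'_k$ is a partial derivative of $F$ at $a$, so $e_k'=0$. Substituting $x-a$ for $x$ in this series gives $e_k=0$.
\end{proof}

Next we put coordinates on $I$, one system for each $w\in W$. Let $R=\OO\langle X_1,\ldots,X_m\rangle$ be the $\varpi$-adic completion of the polynomial ring in $m\geq0$ variables. Let $I(R)\subset\bG(R)$ be the preimage of the group $\bU_{\Phi^+}(R/\varpi R)$. Put $\varpi_\beta=1$ for $\beta\in\Phi^+$ and $\varpi_\beta=\varpi$ for $\beta\in\Phi^-$. After ordering $w\Phi^-$ and $w\Phi^+$ in any way, define
\begin{equation}\label{chart}
c_w(x,y,z)=\prod_{\beta\in w\Phi^-}u_\beta(\varpi_\beta x_\beta)\cdot\prod_{j=1}^r(w\mu_j)(1+\varpi y_j)\cdot\prod_{\beta\in w\Phi^+}u_\beta(\varpi_\beta z_\beta)
\end{equation}
for $x_\beta,y_j,z_\beta\in R$. Every factor lies in $I(R)$.

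\begin{lem}\label{cell}
The map $c_w:R^{\dim\bG}\to I(R)$ is bijective.
\end{lem}

\begin{proof}
Injectivity follows from (G1) and (G2), since $\varpi$ is not a zero divisor in $R$. Let $g\in I(R)$. By (G1) its reduction $\bar g$ modulo $\varpi$ is a product of elements $u_\beta(\cdot)$ with $\beta\in\Phi^+$, taken in the order in which these roots appear in (\ref{chart}). Hence $\bar g$ is a point of $\Omega=\Omega_{w\Phi^+}$ whose torus component is trivial and whose coordinates at the roots in $\Phi^-$ vanish.

Now view $g$ as a morphism $\Spec R\to\bG$. Every maximal ideal of $R$ contains $\varpi$, so the open set $g^{-1}(\Omega)$ contains all closed points, and is therefore all of $\Spec R$. Thus $g\in\Omega(R)$, and its coordinates reduce to those of $\bar g$. This says that $g$ has the form (\ref{chart}).
\end{proof}

For $R=\OO$ we obtain charts $c_w:\Z_p^d\to I$ of the Lie group $I$, where $d=\ell\dim\bG$.

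\begin{cor}\label{law}
In these charts the transition maps $c_{w'}^{-1}\circ c_w$, the multiplication and the inversion of $I$ are given by rigid maps with coefficients in $\Z_p$.
\end{cor}

\begin{proof}
Take $R=\OO\langle X',X''\rangle$, where $X'$ and $X''$ are $d$-tuples of variables. The basis $(b_i)$ identifies $R^{\dim\bG}$ with $\Z_p\langle X',X''\rangle^d$. Apply $c_{w'}^{-1}$ to the elements
$$
c_w(X'),\qquad c_w(X')c_w(X''),\qquad c_w(X')^{-1}
$$
of the group $I(R)$. The resulting series are the required ones, because (\ref{chart}) commutes with evaluation of the variables at points of $\Z_p^{2d}$.
\end{proof}

\begin{defn}\label{rigid}
We let $\II$ be the closed unit ball of dimension $d$ over $\Q_p$ with this group law. A map $f$ from $I$ to a Banach space is \emph{rigid} if $f\circ c_w$ is rigid. We write $\CC^{\rig}(I,K)$ for the Banach space of rigid $K$-valued functions, with the Gauss norm. The character $\chi$ is \emph{rigid analytic on $T^1$} if $\chi\big(\prod_j\mu_j(1+\varpi y_j)\big)$ is a rigid function of $y\in\OO^r=\Z_p^{r\ell}$.
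\end{defn}

Substituting rigid maps with coefficients in $\Z_p$ into a rigid map does not increase its Gauss norm. So by Corollary \ref{law} neither the rigidity nor the Gauss norm of $f$ depends on $w$.

\begin{rem}\label{compare}
Assume $p-1>eh$. In \cite[Sects.~3--4]{LS24} the rigid structure on $I$ is defined by the chart $x\mapsto h_1^{x_1}\cdots h_d^{x_d}$ of an ordered basis, which consists of the elements $u_\beta(\varpi_\beta b_i)$ and $\mu_j(\exp(\varpi b_i))$. That chart is $c_1$ with $\exp(\varpi y_j)$ in place of $1+\varpi y_j$. The two are related by the mutually inverse series
$$
\varpi^{-1}(\exp(\varpi Y)-1)\qquad\text{and}\qquad\varpi^{-1}\log(1+\varpi Y).
$$
Both lie in $\OO\langle Y\rangle$, since their $k$th coefficients have valuation at least $(k-1)\big(\frac1e-\frac1{p-1}\big)$ when $v(p)=1$. Hence Definition \ref{rigid} gives the same group $\II$, the same Banach space $\CC^{\rig}(I,K)$ and the same condition on $\chi$ as \cite{LS24}.
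\end{rem}

\section{Rigid induction and gradings}\label{grading}

From now on $\chi$ is rigid analytic on $T^1$. Fix $w\in W$, write $(w\chi)(b)=\chi(w^{-1}bw)$ for $b\in wPw^{-1}$, and consider the closed subspace
$$
V_w=\{f\in\CC^{\rig}(I,K):f(bg)=(w\chi)(b)f(g)\ \ \forall b\in I\cap wPw^{-1}\}.
$$
In Section \ref{ps} we check that this is the space in Theorem \ref{main}.

\begin{lem}\label{orbit}
Right translation preserves $V_w$. For $f\in V_w$ the orbit map $I\to V_w$, $g\mapsto gf$, is rigid of Gauss norm at most $\|f\|$.
\end{lem}

\begin{proof}
By Corollary \ref{law}, $f(c_w(x')c_w(x''))$ is a rigid function of $(x',x'')$ of Gauss norm at most $\|f\|$. Collecting powers of $x''$ exhibits the orbit map as a rigid map to $\CC^{\rig}(I,K)$ with the same bound. Its values lie in $V_w$, and hence so do its coefficients by Lemma \ref{identity}.
\end{proof}

So $I$ acts on $V_w$ by isometries with analytic orbit maps. As for any locally analytic representation \cite[Sect.~3]{ST02}, the rule $Xf=\frac{d}{ds}\exp(sX)f|_{s=0}$ makes $V_w$ a $\g$-module, and each $f$ satisfies Taylor's formula
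\begin{equation}\label{taylor}
\exp(X)f=\sum_{k\geq0}\frac{X^kf}{k!}\qquad\text{for all $X\in\Lie(I)$ sufficiently close to $0$.}
\end{equation}

Let $K\langle z\rangle$ be the Tate algebra in the $\Z_p$-coordinates $z_{\beta,i}$ of the $z_\beta\in\OO$, where $\beta\in w\Phi^+$ and $1\leq i\leq\ell$.

\begin{lem}\label{model}
The map $f\mapsto f(c_w(0,0,z))$ is a topological isomorphism $V_w\to K\langle z\rangle$. It transports the action of $t\in T^1$ to
\begin{equation}\label{torus}
(t\phi)(z)=(w\chi)(t)\cdot\phi\big((\beta(t)^{-1}z_\beta)_\beta\big).
\end{equation}
\end{lem}

\begin{proof}
By (G2) the group $I\cap wPw^{-1}$ consists of the elements $c_w(x,y,0)$. Moreover we have $c_w(x,y,z)=c_w(x,y,0)c_w(0,0,z)$. Hence $V_w$ consists of the functions
$$
f(c_w(x,y,z))=\chi\big({\textstyle\prod_j}\mu_j(1+\varpi y_j)\big)\cdot\phi(z),\qquad\phi\in K\langle z\rangle.
$$
The first factor is a fixed nonzero rigid function of $y$, so $\|f\|$ is a constant multiple of $\|\phi\|$. Formula (\ref{torus}) comes from writing $ut=t(t^{-1}ut)$ for $u=c_w(0,0,z)$.
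\end{proof}

We identify $V_w$ with $K\langle z\rangle$ and let $A_w=K[z]$ be the subspace of polynomials. The cocharacter $\nu=\sum_{\beta\in w\Phi^+}\beta^\vee$ pairs positively with every root in $w\Phi^+$. Give $z_{\beta,i}$ the degree $\langle\beta,\nu\rangle$, and let $A_{w,n}$ be the space of homogeneous polynomials of degree $n$. It is finite-dimensional, it is zero for $n<0$, and $A_{w,0}=K$. Every $f\in V_w$ is a convergent sum $\sum_{n\geq0}f_n$ with $f_n\in A_{w,n}$, and the projections $f\mapsto f_n$ are continuous. Formula (\ref{torus}) gives
\begin{equation}\label{scale}
(w\chi)(\nu(s))\cdot\nu(s)^{-1}f=\sum_{n\geq0}s^nf_n\qquad\text{for $s\in1+p\Z_p$.}
\end{equation}

Let $H\in\ft$ be the derivative of $\nu$ at $s=1$, and put $\kappa=d(w\chi)(H)$. Differentiating (\ref{scale}) yields $Hf=\sum_n(\kappa-n)f_n$. So for every $n\in\Z$ the kernel of $H-(\kappa-n)$ on $V_w$ is $A_{w,n}$. Since $H$ commutes with $\ft$, and $[H,X]=\langle\beta,\nu\rangle X$ for $X\in\g_\beta$, it follows that
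\begin{equation}\label{shift}
\ft A_{w,n}\subset A_{w,n},\qquad\g_\beta A_{w,n}\subset A_{w,n-\langle\beta,\nu\rangle}\quad(\beta\in\Phi).
\end{equation}
In particular $A_w$ is a $\g$-submodule of $V_w$. The next result is the main step.

\begin{prop}\label{lattice}
The maps $M\mapsto M\cap A_w$ and $N\mapsto\overline N$ are mutually inverse bijections between the closed $I$-invariant subspaces of $V_w$ and the $\g$-submodules of $A_w$.
\end{prop}

\begin{proof}
Let $M$ be closed and $I$-invariant. It is stable under $\g$, as derivatives are limits of difference quotients. For $f\in M$ the map $s\mapsto\sum_ns^nf_n$ is rigid on $\Z_p$, and by (\ref{scale}) it sends $1+p\Z_p$ into $M$. Lemma \ref{identity} gives $f_n\in M$ for all $n$. So $M$ is the closure of the submodule $M\cap A_w$.

Let $N\subset A_w$ be a submodule and let $f\in N$. By (\ref{taylor}) the orbit map of $f$ sends a neighborhood of $1$ into $\overline N$. By Lemmas \ref{orbit} and \ref{identity} it sends all of $I$ into $\overline N$. Thus $\overline N$ is $I$-invariant. Finally $N$ is stable under $H$, so it is the sum of the finite-dimensional spaces $N\cap A_{w,n}$. The continuous projection $f\mapsto f_n$ therefore maps $\overline N$ into $N\cap A_{w,n}$, which shows $\overline N\cap A_w=N$.
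\end{proof}

\section{Verma modules and irreducibility}\label{verma}

Put $\fb_w=\ft\oplus\bigoplus_{\beta\in w\Phi^+}\g_\beta$, and extend $d(w\chi):\ft\to K$ by zero to a character of $\fb_w$. Following \cite[Sect.~7]{LS24} we set
$$
\VV_{d(w\chi)}=U(\g)\otimes_{U(\fb_w)}K_{d(w\chi)}.
$$
For $w=1$ this is the module $\VV_{d\chi}$ of Theorem \ref{main}.

\begin{prop}\label{criterion}
The representation $V_w$ is topologically irreducible if and only if $\VV_{d\chi}$ is simple.
\end{prop}

\begin{proof}
By (\ref{torus}) and (\ref{shift}) the algebra $\fb_w$ acts on $1\in A_{w,0}$ through $d(w\chi)$. This gives a nonzero $\g$-linear map
$$
\psi:\VV_{d(w\chi)}\longrightarrow A_w.
$$
Choose a basis $(Y_{\beta,i})_{1\leq i\leq\ell}$ of $\g_{-\beta}$ for each $\beta\in w\Phi^+$. By the Poincar\'e--Birkhoff--Witt theorem the ordered monomials $\prod Y_{\beta,i}^{k_{\beta,i}}\otimes1$ form a basis of $\VV_{d(w\chi)}$. Such a monomial has $H$-eigenvalue $\kappa-\sum k_{\beta,i}\langle\beta,\nu\rangle$, and so does the monomial $\prod z_{\beta,i}^{k_{\beta,i}}\in A_w$. Hence the source and target of $\psi$ are direct sums of $H$-eigenspaces of the same finite dimensions. In particular $\psi$ is injective if and only if it is surjective.

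If the source is simple then $\psi$ is injective, and if the target is simple then $\psi$ is surjective. In either case $\psi$ is an isomorphism. So $A_w$ is simple if and only if $\VV_{d(w\chi)}$ is.

By Proposition \ref{lattice}, $A_w$ is simple exactly when $V_w$ is topologically irreducible. Conjugation by a representative of $w$ in $G$ is an automorphism of $\g$ carrying $(\fb_1,d\chi)$ to $(\fb_w,d(w\chi))$. So $\VV_{d(w\chi)}$ is simple exactly when $\VV_{d\chi}$ is.
\end{proof}

\section{Multiplicity one}

The torus alone distinguishes the representations $V_w$.

\begin{prop}\label{distinct}
For $w\neq w'$ there is no injective $T^1$-equivariant linear map $V_{w'}\to V_w$.
\end{prop}

\begin{proof}
Let $\nu$ be the cocharacter attached to $w$ in Section \ref{grading}, and put $q=1+p$ and $t=\nu(q)$. By (\ref{scale}) every eigenvalue of $t$ on $V_w$ has the form $(w\chi)(t)q^{-n}$ with $n\geq0$.

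Since $w'\Phi^+\neq w\Phi^+$ there is a root $\beta\in w'\Phi^+\cap w\Phi^-$, and $m=-\langle\beta,\nu\rangle$ is positive. By (\ref{torus}) for $w'$, the element $t$ acts on $z_{\beta,1}^k\in V_{w'}$ by $(w'\chi)(t)q^{km}$. An injection as in the statement would give integers $n_k\geq0$ with
$$
(w'\chi)(t)q^{km}=(w\chi)(t)q^{-n_k}\qquad\text{for all $k\geq0$.}
$$
As $q$ has infinite order, this forces $km+n_k=n_0$ for all $k$, which is impossible.
\end{proof}

\section{Analytic vectors in principal series}\label{ps}

It remains to compare $V_w$ with the $\II$-analytic vectors of the Banach representation $\Pi_w=\Ind_{I\cap wPw^{-1}}^I(w\chi)$, which carries the supremum norm. By definition \cite[Df.~3.3.1]{Eme17} these are the $f$ whose orbit map $o_f:I\to\Pi_w$ is rigid, and they are topologized by the Gauss norm $\|o_f\|$.

If $o_f$ is rigid, composing it with evaluation at $1$ shows that $f\in V_w$ and $\|f\|\leq\|o_f\|$. Conversely let $f\in V_w$. The inclusion $V_w\subset\Pi_w$ does not increase norms, so Lemma \ref{orbit} shows that $o_f$ is rigid with $\|o_f\|\leq\|f\|$. Hence
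$$
(\Pi_w)_{\an}=V_w
$$
as Banach representations of $I$; compare \cite[Prop.~3.3.7]{Eme17}. Theorem \ref{main} now follows from Propositions \ref{criterion} and \ref{distinct}. \qed

\section{The example $\SL_2(\Q_p)$}

We illustrate Proposition \ref{lattice} for $G=\SL_2(\Q_p)$ and $w=1$. Here $P$ is lower triangular, and $I$ consists of the matrices in $\SL_2(\Z_p)$ which are upper unipotent modulo $p$. Write $\chi(\mathrm{diag}(a,a^{-1}))=\eta(a)$, so that $\kappa=\eta'(1)$. A matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in I$ acts on $V_1=K\langle z\rangle$ by
$$
(g\phi)(z)=\eta(a+cz)\,\phi\Big(\frac{b+dz}{a+cz}\Big).
$$
The standard basis $(E,H,F)$ of $\mathfrak{sl}_2$ therefore acts by
$$
Ez^n=nz^{n-1},\qquad Hz^n=(\kappa-2n)z^n,\qquad Fz^n=(\kappa-n)z^{n+1}.
$$
A submodule of $K[z]$ is spanned by monomials. So $K[z]$ is simple when $\kappa\notin\N_0$, and for $\kappa\in\N_0$ its only nonzero proper submodule consists of the polynomials of degree at most $\kappa$ in $z$. Accordingly $V_1$ is topologically irreducible in the first case, and has exactly one nonzero proper closed subrepresentation in the second. This includes $p=2$ and $p=3$, where $I$ has torsion and hence admits no $p$-valuation.

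\end{document}
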